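\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Optimal Trade-offs Between Quantum Battery Capacity and Quantum Resources\\ for Mixed States and Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest capacity that a quantum battery can have when it shares a given amount of concurrence, negativity, three-setting steering or CHSH nonlocality with a charger. The bounds hold for all mixed states, all finite dimensions and all battery Hamiltonians, and they are attained at every value of the resource. For excitation-conserving states we obtain the optimal bounds for coherence and imaginarity as well. We then find the optimal constant in the inequality between the sum of the subsystem capacities and the total capacity, for any number of parties, any dimensions and any interaction. The constant is one only for two qubits, although the value one is restored for any number of qubits with two-body interactions. Finally, we obtain the exact minimum and maximum of the residual capacity of two weakly coupled qubits at fixed concurrence. Our results extend identities recently found along a pure two-qubit trajectory, and they solve an open problem on coherence and ergotropy of multilevel batteries.
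\end{abstract}
\maketitle

\section{Introduction}
Quantum batteries are finite quantum systems used to store energy and release it as work \cite{af,rmp}. Their storage potential is measured by the battery capacity of Yang et al.\ \cite{yang,exp}, which is the width of the energy interval accessible by unitary control. A battery becomes correlated with its charger while it is being charged, so one would like to know how much capacity these correlations cost.

Wang, Huang and Zhang \cite{whz} studied this question for two coupled spins prepared in $\ket{01}$. Along the resulting trajectory the battery capacity equals $2\omega_b\sqrt{1-\E^2}$, where $\E$ is the concurrence, and similar identities hold for steering, Bell nonlocality, coherence and imaginarity. They also found that the residual capacity, meaning the total capacity minus the two local ones, increases with $\E$. These results concern states $\alpha\ket{01}+\beta\ket{10}$ and, in part, their dephased versions.

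Outside this family, three questions have only partial answers. The first is the form of the trade-off. For a qubit battery the capacity is a function of the purity \cite{yang}, so its trade-off with concurrence is a known complementarity relation \cite{jb}. For a multilevel battery the capacity depends on the whole spectrum. Ali, Al-Kuwari and Quach \cite{ali} recently left open the tight bound between coherence and ergotropy in this setting, and reported a numerical inequality for equally spaced levels.

The second question is whether the local capacities always sum to at most the total capacity. This was shown for X states in Refs.~\cite{dist,whz}, and Ref.~\cite{dist} asked about general states. Ref.~\cite{trade} proved it for all two- and three-qubit states, under the hypothesis that the interaction does not lower the total capacity, and checked the hypothesis for several two-qubit spin models.

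The third question is how the residual capacity depends on entanglement. For pure states without interaction it is an entanglement monotone \cite{yang,bai}. For mixed states, the closely related ergotropic gap has been bounded on separable states \cite{agp} and maximized numerically at fixed entanglement \cite{sen}.

We give optimal answers to the first two questions in all dimensions, and to the third for two weakly coupled qubits. Section II fixes the definitions. Section III treats entanglement (Theorem~\ref{t:ent}), the distribution of capacity (Theorems~\ref{t:kappa} and \ref{t:qubits}), the residual capacity (Theorem~\ref{t:res}), steering and Bell nonlocality (Theorem~\ref{t:bell}), and coherence and imaginarity (Theorem~\ref{t:coh}). Section IV concludes, and the two longer proofs are in the appendices.

\section{Preliminaries}
The battery has dimension $d$ and the charger has dimension $d_c$. We put $m=\min\{d,d_c\}\ge2$ and $x_+=\max\{x,0\}$. A joint state is denoted by $\rho$ and its marginals by $\rho_b,\rho_c$.

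The concurrence $\E$ is the convex roof of the pure-state function $\sqrt{2(1-\Tr\rho_b^2)}$ \cite{woot,rungta}. The negativity $\N(\rho)=\|\rho^{T_c}\|_1-1$ is convex \cite{vw}. On a pure state with squared Schmidt coefficients $\lambda_i$ it equals $(\sum_i\sqrt{\lambda_i})^2-1$.

For Bell nonlocality and steering \cite{cjwr} we use
\begin{align}
\B(\rho)&=\big(\max\langle (A_0+A_1)\otimes B_0+(A_0-A_1)\otimes B_1\rangle-2\big)_+,\\
\St(\rho)&=\Big(\max\tfrac13\Big\langle\sum_{k=1}^3A_k\otimes B_k\Big\rangle^2-1\Big)_+ .
\end{align}
The maxima run over Hermitian operators of norm at most one. In $\St$, the operators $B_k$ of the steered party must square to the identity and anticommute pairwise. That party can be the battery or the charger, and its dimension is assumed even. The two-qubit measures of Ref.~\cite{whz} allow only spin observables, so they are at most ours and obey the same bounds.

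The $l_1$ norms of coherence \cite{bcp} and imaginarity \cite{hg,cgy} are
\begin{equation}
C_1(\rho)=\sum_{i\ne j}|\rho_{ij}|,\qquad \I(\rho)=\sum_{i\neq j}|\mathrm{Im}\,\rho_{ij}|,
\end{equation}
in the product energy basis $\ket{j}\ket{k}$. Both are convex. We call $\rho$ \emph{excitation-conserving} if it commutes with $\sum_{j,k}(j+k)\proj{j}\otimes\proj{k}$. This class contains the states of Ref.~\cite{whz}. It is preserved by exchange interactions, dephasing and thermal damping of the spins.

Let a state $\rho$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, and let $H$ have levels $\epsilon_1\le\dots\le\epsilon_d$. The battery capacity is \cite{yang}
\begin{equation}\label{cap}
\C(\rho;H)=\max_{U,U'}\Tr[(U\rho U^\dagger-U'\rho U'^\dagger)H]=\sum_{i=1}^dw_i\lambda_i,
\qquad w_i=\epsilon_{d+1-i}-\epsilon_i ,
\end{equation}
where $U,U'$ are unitary. Note that $w_1\ge\dots\ge w_d$. The capacity is even in $H$, is convex and positively homogeneous in each argument, and depends only on the two spectra. Hence it cannot increase when either argument is replaced by an average of isospectral operators, as happens under dephasing or depolarization.

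\section{Quantum battery capacity and quantum resources}
\subsection{Quantum battery capacity}
From now on the $w_i$ refer to the battery Hamiltonian $H_b$, and $\C_b=\C(\rho_b;H_b)\le w_1$. For the qubit $H_b=-\omega_b\sigma_z$ we have $w_1=-w_2=2\omega_b$.

The identities of Ref.~\cite{whz} cannot hold for all mixed states, since Bell-diagonal states have $\C_b=0$ and arbitrary concurrence. We therefore look for bounds $\C_b\le F(Q)$, where $Q$ is a resource. Such a bound is \emph{optimal} on a class of states if, for every value $q$ that $Q$ takes on the class, some member has $Q=q$ and $\C_b=F(q)$.

Optimality will be shown with the excitation-conserving states
\begin{equation}\label{std}
\ket{\psi}=\sum_{i=1}^mc_i\ket{i}\ket{m+1-i}.
\end{equation}

\begin{lemma}\label{l:opt}
Let $Q$ be $\E$, $\N$, $C_1$ or $\I$. Suppose that $\C_b\le F(Q)$ on a class containing the states (\ref{std}), where $F$ is nonincreasing and $F\le w_1$. Suppose that a continuous family $\psi_s$, $s>0$, of such states saturates the bound, that $\C_b\to w_1$ as $s\to0$, and that $Q$ tends to its maximum $Q_{\max}$ on the class as $s\to\infty$. Then the bound is optimal.
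\end{lemma}
\begin{proof}
Choose limit points $\psi_0$ and $\psi_\infty$ at the two ends. Since $\C_b(\psi_s)=F(Q(\psi_s))\ge F(Q_{\max})$, the state $\psi_\infty$ saturates the bound at $Q_{\max}$. By continuity the family covers every value strictly between $Q(\psi_0)$ and $Q_{\max}$.

A pure state of Schmidt rank $k$ has $\C_b=w_1$ exactly when $w_k=w_1$. Shrinking all but one nonzero coefficient of $\psi_0$ to zero, and renormalizing, therefore keeps $\C_b=w_1$. This path saturates the bound and covers $[0,Q(\psi_0)]$.
\end{proof}

\subsection{Quantum entanglement}
Define
\begin{align}
F_\E(q)&=\inf_{\mu<w_1}\Big\{\mu+\Big[\big(1-\tfrac{q^2}{2}\big)\sum_{i=1}^m(w_i-\mu)_+^2\Big]^{1/2}\Big\},\label{FE}\\
F_\N(q)&=\inf_{\nu>w_1}\Big\{\nu-\frac{1+q}{\sum_{i=1}^m(\nu-w_i)^{-1}}\Big\}.\label{FN}
\end{align}

\begin{theorem}\label{t:ent}
Every battery--charger state satisfies $\C_b\le F_\E(\E(\rho))$ and $\C_b\le F_\N(\N(\rho))$. Both bounds are optimal for every $d$, $d_c$ and $H_b$.
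\end{theorem}
\begin{proof}
For a pure state, the Cauchy--Schwarz inequality gives
\begin{align}
\C_b-\mu&\le\sum_{i=1}^m(w_i-\mu)_+\lambda_i\le\Big[\sum_{i=1}^m(w_i-\mu)_+^2\Big]^{1/2}\sqrt{1-\E^2/2},\label{cs1}\\
1+\N&=\Big(\sum_{i=1}^m\sqrt{\lambda_i}\Big)^2\le(\nu-\C_b)\sum_{i=1}^m\frac1{\nu-w_i}.\label{cs2}
\end{align}
For fixed $\mu$ or $\nu$, each line bounds $\C_b$ by a concave nonincreasing function of the resource. Since $\C_b$, $\E$ and $\N$ are convex, both bounds extend to mixed states.

Equality holds in (\ref{cs1}) for $\lambda_i\propto(w_i-\mu)_+$, and in (\ref{cs2}) for $\lambda_i\propto(\nu-w_i)^{-2}$. Both sequences are nonincreasing, as Eq.~(\ref{cap}) requires. Put $\mu=w_1-s$ and $\nu=w_1+s$. As $s\to0$, both bounds and both capacities tend to $w_1$. As $s\to\infty$, both states become maximally entangled. Lemma~\ref{l:opt} applies.
\end{proof}

For a qubit battery both functions equal $2\omega_b\sqrt{1-q^2}$, the curve of Ref.~\cite{whz}. For any qutrit battery with $d_c\ge3$, the optimal spectra above give
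\begin{equation}
\frac{F_\E(q)}{w_1}=\begin{cases}\frac12\big(1+\sqrt{1-q^2}\big),& q^2\le\frac89,\\[2pt] \sqrt{\frac43-q^2},&\frac89\le q^2\le\frac43.\end{cases}
\end{equation}

\subsection{Distribution of battery capacity}
Consider $n\ge2$ parties with dimensions $d_1,\dots,d_n\ge2$. Every Hamiltonian can be written as
\begin{equation}\label{split}
H=\sum_{i=1}^nH_i+V,\qquad \Tr_{\,\text{all but }i}V=0\quad\text{for each } i,
\end{equation}
and this fixes the local terms $H_i$ up to constants. The condition says that $V$ contains no local fields, and it holds for the models of Refs.~\cite{whz,trade}. Without it $V$ could simply cancel the $H_i$.

Let $\xi_1,\dots,\xi_n$ be independent random variables, where $\xi_i$ equals $+1$ and $-1$ with probability $1/d_i$ each, and is $0$ otherwise. Set
\begin{equation}
\kappa=\frac12\,\mathbb{E}\Big|\sum_{i=1}^nd_i\xi_i\Big| .
\end{equation}

\begin{theorem}\label{t:kappa}
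For every state and every Hamiltonian,
\begin{equation}\label{kappa}
\sum_{i=1}^n\C(\rho_i;H_i)\le\kappa\,\C(\rho;H).
\end{equation}
For all $n$ and all $d_1,\dots,d_n$, no smaller constant is possible.
\end{theorem}
The proof is in Appendix A. For two parties with $d_1\le d_2$, we separate the cases in which both, only the first, or only the second of $\xi_1,\xi_2$ are nonzero. This gives
\begin{equation}
\kappa=\frac12\Big[\frac4{d_1}+\Big(2-\frac4{d_2}\Big)+\Big(2-\frac4{d_1}\Big)\Big]=2-\frac2{d_2}.
\end{equation}
For three qubits $\kappa=3/2$, and for $n$ qubits $\kappa\sim\sqrt{2n/\pi}$. By Jensen's inequality, adding a party cannot lower $\kappa$. Thus the relation $\sum_i\C(\rho_i;H_i)\le\C(\rho;H)$ holds for all states and Hamiltonians if and only if the system consists of two qubits. For more qubits, its failure is controlled by the odd-body terms of $H$.

\begin{theorem}\label{t:qubits}
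Let $H$ act on $n$ qubits, and let $k$ be an odd integer such that every Pauli string of odd weight in $H$ has weight at most $k$. Then every state satisfies
\begin{equation}\label{bern}
\sum_{i=1}^n\C(\rho_i;H_i)\le\C\Big(\rho;\sum_{i=1}^nH_i\Big)\le k\,\C(\rho;H).
\end{equation}
No smaller constant independent of $n$ relates the outer terms.
\end{theorem}
\begin{proof}
The first inequality follows by restricting Eq.~(\ref{cap}) to product unitaries.

Let $H^{(j)}$ be the weight-$j$ part of $H$, and put $H(t)=\sum_jt^jH^{(j)}$. For $0\le t\le1$, $H(t)$ is obtained by depolarizing each qubit. The operator $H(-t)=\sigma_y^{\otimes n}H(t)^T\sigma_y^{\otimes n}$ has the same spectrum as $H(t)$. Hence $\C(\rho;H(t))\le\C(\rho;H)$ on $[-1,1]$.

Take $U,U'$ optimal for $H^{(1)}$, and let $P(t)$ be the odd part of $\Tr[(U\rho U^\dagger-U'\rho U'^\dagger)H(t)]$. Then $\deg P\le k$, $|P|\le\C(\rho;H)$ on $[-1,1]$, and $P'(0)=\C(\rho;H^{(1)})$. Bernstein's inequality $|P'(0)|\le k\max_{[-1,1]}|P|$ proves (\ref{bern}).

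For sharpness, take a pure product state and $H=T_k(\frac1n\sum_i\sigma_z^i)$, where $T_k$ is the Chebyshev polynomial. Then $\C(\rho;H)=2$. The local capacities sum to $2|\mathbb{E}[X\,T_k(X/n)]|$, where $X$ is a sum of $n$ independent uniform signs. Since $\mathbb{E}X^2=n$ and $\mathbb{E}X^{2l}=O(n^l)$, this tends to $2|T_k'(0)|=2k$.
\end{proof}
The proof combines two known devices. The spin flip separates even from odd weights \cite{whg}, and polynomial inequalities bound the linear part of a bounded function on the Boolean cube \cite{fhkl}.

The case $k=1$ covers arbitrary fields and arbitrary two-body couplings on any graph. For all such models, the hypothesis of Ref.~\cite{trade} always holds and the question of Ref.~\cite{dist} has a positive answer.

\subsection{Residual battery capacity}
Now take two qubits with $H=-\omega_b\sigma_z^b-\omega_c\sigma_z^c+V$, where $V$ is as in Eq.~(\ref{split}). The residual capacity is $R=\C(\rho;H)-\C(\rho_b;H_b)-\C(\rho_c;H_c)$. By symmetry we assume $\omega_b\ge\omega_c>0$, and we write $\omega_\pm=\omega_b\pm\omega_c$.

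Let $\lambda_1\ge\dots\ge\lambda_4$ be the eigenvalues of the joint state, and let $a,b$ be the Bloch lengths of $\rho_b,\rho_c$. For $\omega_-\le\Omega\le\omega_+$ define
\begin{equation}\label{RO}
R_\Omega(\rho)=2\omega_+(\lambda_1-\lambda_4)+2\Omega(\lambda_2-\lambda_3)-2\omega_ba-2\omega_cb .
\end{equation}
The model of Ref.~\cite{whz} has $V=J_1(\sigma_+^b\sigma_-^c+\sigma_-^b\sigma_+^c)+J_2\sigma_z^b\sigma_z^c$. Its levels are $J_2\pm\omega_+$ and $-J_2\pm\Omega$, with $\Omega=(J_1^2+\omega_-^2)^{1/2}$. Hence $R=R_\Omega$ whenever
\begin{equation}\label{weak}
\Omega+2|J_2|\le\omega_+,
\end{equation}
which is what we mean by weak coupling. For an arbitrary $V$, Theorem~\ref{t:qubits} gives $R\ge R_{\omega_-}\ge0$, and $R=R_{\omega_-}$ when $V=0$.

Define
\begin{align}
h(u,z)&=(\Omega+\omega_-)u+(\Omega-\omega_-)z+2(\omega_+-\Omega)(u+z-1)_+,\\
G_\Omega(q)&=\min\{h(u,z):\ 0\le u,z\le1,\ uz=q^2\},\\
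\Phi_\Omega(q)&=\min\big\{2\omega_+\big(1-\sqrt{1-q^2}\big),\ G_\Omega(q)\big\}.
\end{align}

\begin{theorem}\label{t:res}
Every two-qubit state with concurrence $\E$ satisfies
\begin{equation}\label{res}
\Phi_\Omega(\E)\le R_\Omega(\rho)\le\omega_++\Omega+(\omega_+-\Omega)\E .
\end{equation}
Both bounds are attained for every $\E\in[0,1]$. In particular, $R\ge\Phi_{\omega_-}(\E)$ is the best lower bound valid for all interactions.
\end{theorem}
The proof is in Appendix B. The first entry of $\Phi_\Omega$ is the pure-state value found in Ref.~\cite{whz}. The second entry comes from the states
\begin{equation}\label{uz}
\rho_{u,z}=\Big(1-\frac{u+z}2\Big)\proj{00}+\proj{\chi},\qquad \ket\chi=\sqrt{\tfrac z2}\,\ket{01}+\sqrt{\tfrac u2}\,\ket{10}.
\end{equation}
They describe a single excitation that has partly decayed. States of this form are also known to maximize entanglement at fixed marginals \cite{ais}.

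On resonance the minimum in $G_\Omega$ is at $u=z=q$, so
\begin{equation}
G_\Omega(q)=2|J_1|q+2(\omega_+-|J_1|)(2q-1)_+ .
\end{equation}
This broken line meets the convex pure-state curve at $q=0$ and $q=1$, and has its corner at $q=1/2$. Comparing the two there shows that, on resonance and under (\ref{weak}), the pure-state formula is a lower bound for all states if and only if $|J_1|\ge(2-\sqrt3)\omega_+$.

As an example, take the parameters $\omega_b=\omega_c=1$ and $J_1=J_2=0.1$ of Ref.~\cite{whz}. The state $\rho_{1/2,1/2}$ has $\E=0.5$ and $R=0.1$, whereas a pure state with $\E=0.28$ has $R=0.16$. Thus the residual capacity is not an increasing function of entanglement, although its minimum and maximum are nondecreasing.

For $V=0$ the quantity $R/2$ is the ergotropic gap. Theorem~\ref{t:res} then gives both of its extreme values at every concurrence. The maximum is $\omega_b+\omega_c\E$, which turns a separability test of the type in Ref.~\cite{agp} into a quantitative one.

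\subsection{Quantum steering and Bell nonlocality}
\begin{theorem}\label{t:bell}
Every battery--charger state satisfies
\begin{align}
\C_b&\le\frac{w_1+w_2}2+\frac{w_1-w_2}2\sqrt{1-\frac{\St(\rho)}2},\label{steer}\\
\C_b&\le\frac{w_1+w_2}2+\frac{w_1-w_2}2\sqrt{1-\B(\rho)-\frac{\B(\rho)^2}4}.\label{bell}
\end{align}
Both bounds are optimal for every $H_b$, in all dimensions in which the resource is defined.
\end{theorem}
\begin{proof}
If the resource vanishes, the bound reads $\C_b\le w_1$, so we assume that it is positive. We use the block reduction familiar from device-independent randomness certification \cite{mas,pir}.

For $\B$, the optimal $A_0,A_1$ can be chosen to square to the identity. By Jordan's lemma they then split into common irreducible blocks of dimension at most two. For $\St$, the operator $-iB_1B_2B_3$ is a Hermitian unitary commuting with each $B_k$. Hence the $B_k$ split into two-dimensional blocks, on which they form a Pauli triple up to a sign.

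Decompose $\rho$ into pure states and measure the block label. This gives an ensemble $\{p_j,\psi_j\}$ of pure states of Schmidt rank at most two, with the same mean value of the Bell or steering operator. Let $(1\pm r_j)/2$, with $r_j\ge0$, be their squared Schmidt coefficients.

For a pure state,
\[
\C_b=w_m+\sum_{k<m}(w_k-w_{k+1})(\lambda_1+\dots+\lambda_k)
\]
is a convex function of either marginal. The marginal of the unmeasured party is unchanged on average, so the mean capacity does not decrease (compare Ref.~\cite{niel}). With $\bar r=\sum_jp_jr_j$ we get
\begin{equation}\label{rbar}
\C_b\le\frac{w_1+w_2}2+\frac{w_1-w_2}2\,\bar r .
\end{equation}

In a two-dimensional block, let the qubit marginal $\varrho$ of $\psi_j$ have Bloch vector $\vec v$ of length $r$. The largest correlation of $\sigma_k$ with an observable of the other party is
\[
\|\sqrt\varrho\,\sigma_k\sqrt\varrho\|_1=\sqrt{v_k^2+1-r^2},
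\]
because this matrix has trace $v_k$ and determinant $-(1-r^2)/4$. By Cauchy--Schwarz, $\frac1{\sqrt3}|\sum_k\langle A_k\otimes B_k\rangle|\le\sqrt{3-2r^2}$. Equality is attainable when $\vec v\propto(1,1,1)$.

For CHSH, suitable axes give $A_0+A_1=2\cos\theta\,\sigma_1$ and $A_0-A_1=2\sin\theta\,\sigma_2$. The value is therefore at most $2\sqrt{2-r^2}$, and equality is attainable when $v_3=0$. One-dimensional blocks have $r=1$ and obey the same bound.

Both bounds are concave in $r$, so $\St\le2(1-\bar r^2)$ and $\B+2\le2\sqrt{2-\bar r^2}$. Inserting these in (\ref{rbar}) proves the inequalities. By the equality cases, every pure state of Schmidt rank at most two saturates both. These states cover the full ranges $0\le\St\le2$ and $0\le\B\le2\sqrt2-2$.
\end{proof}
For a qubit battery the right-hand sides are the expressions of Ref.~\cite{whz}. For $d$ equally spaced levels, maximal CHSH violation is compatible with a fraction $(d-2)/(d-1)$ of the peak capacity, and with no larger fraction. Equation~(\ref{bell}) requires no knowledge of the charger or of the measurements.

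\subsection{Quantum coherence and imaginarity}
A restriction on the state is necessary here, because pure product states have $\C_b=w_1$ and can carry large coherence and imaginarity. For $s>0$, let $\mu(s)>w_1$ be the unique solution of
\begin{equation}\label{arctan}
\sum_{i=1}^m\arctan\frac{s}{\mu-w_i}=\frac\pi2,
\end{equation}
and define $F_\I(q)=\inf_{s>0}\{\mu(s)-sq\}$.

\begin{theorem}\label{t:coh}
Every excitation-conserving state satisfies $\C_b\le F_\N(C_1(\rho))$ and $\C_b\le F_\I(\I(\rho))$. Both bounds are optimal on this class for every $d$, $d_c$ and $H_b$.
\end{theorem}
\begin{proof}
Such a state is a mixture of pure states $\sum_jc_j\ket j\ket{N-j}$ with at most $m$ terms. We pad each coefficient vector with zeros to length $m$. These pure states are in Schmidt form, so $C_1=\N$ on them. The coherence statement follows from Eq.~(\ref{cs2}) as in Theorem~\ref{t:ent}.

For imaginarity, let $Y$ be the $m\times m$ Hermitian matrix $Y_{jk}=i\,\mathrm{sgn}(j-k)$. Then $c^\dagger Yc=2\sum_{j<k}\mathrm{Im}(c_j^*c_k)\le\I$. Neither $\I$ nor $\C_b$ changes if we permute the $c_j$ or change their signs. We can thus arrange that their arguments are nondecreasing in $[0,\pi)$, and then $c^\dagger Yc=\I$. Consequently
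\[
\C_b+s\I=c^\dagger(D+sY)c,
\]
where $D$ is diagonal with entries $w_1,\dots,w_m$ in some order.

Let $J$ be the all-ones matrix. Since $J$ has rank one, $\det(\mu-D-sY+\zeta J)$ is affine in $\zeta$. At $\zeta=\pm is$ the matrix is triangular. Averaging these two values gives
\[
\det(\mu-D-sY)=\mathrm{Re}\prod_{j=1}^m(\mu-w_j+is),
\]
whatever the order of the $w_j$. The sum of the arguments of the factors has a negative derivative in $\mu$ and tends to $0$ as $\mu\to\infty$. The largest root is therefore simple and equals $\mu(s)$. Hence $\C_b+s\I\le\mu(s)$, and this extends to mixtures by convexity.

Now let $\psi_s$ be the state (\ref{std}) whose coefficients form the top eigenvector of $\mathrm{diag}(w_1,\dots,w_m)+sY$. It depends continuously on $s$, because the eigenvalue is simple. It saturates the bound, since
\[
\mu(s)=\sum_jw_j|c_j|^2+s\,c^\dagger Yc\le\C_b+s\I\le\mu(s).
\]
As $s\to0$, both $\mu(s)$ and $\C_b$ tend to $w_1$. As $s\to\infty$, $\I$ tends to the top eigenvalue $\cot(\pi/2m)$ of $Y$. By the reordering above, this is the maximum of $\I$ on the class. Lemma~\ref{l:opt} applies.
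\end{proof}
For a qubit, $F_\I(q)=2\omega_b\sqrt{1-q^2}$. For any qutrit with $d_c\ge3$, we have $\mu(s)=\sqrt{w_1^2+3s^2}$ and $F_\I(q)=w_1\sqrt{1-q^2/3}$.

We can now settle the problem of Ref.~\cite{ali}. It concerns the battery ergotropy $\mathcal{W}_b=\Tr(\rho_bH_b)-\min_U\Tr(U\rho_bU^\dagger H_b)$ of the states $\sum_{j=1}^dc_j\ket{jj}$.
\begin{corollary}
On these states the optimal bound is $\mathcal{W}_b\le F_\N(C_1)$, for every dimension and spectrum. If the levels have equal spacing $\omega$, then every bipartite state satisfies
\begin{equation}\label{circle}
(\C_b/\omega)^2+\N^2\le(d-1)^2 .
\end{equation}
\end{corollary}
\begin{proof}
On these states $C_1=\N$. Also $\mathcal{W}_b\le\C_b$, with equality when the $|c_j|$ are arranged in nondecreasing order. The first claim thus follows from Theorem~\ref{t:ent}.

For equal spacing $w_i=\omega(d+1-2i)$, so a pure state has
\[
(\C_b/\omega,\ \N)=\sum_{1\le i<j\le d}\big(\lambda_i-\lambda_j,\ 2\sqrt{\lambda_i\lambda_j}\big).
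\]
Each vector in the sum has length $\lambda_i+\lambda_j$, and these lengths add up to $d-1$. The triangle inequality gives (\ref{circle}), and convexity extends it to mixed states.
\end{proof}
Equation~(\ref{circle}) implies the inequality observed numerically in Ref.~\cite{ali}.

\section{Conclusions and discussions}
We have found the maximal battery capacity at each value of concurrence, negativity, three-setting steering and CHSH violation, for mixed states and arbitrary battery spectra. For excitation-conserving states we have done the same for coherence and imaginarity. We have also obtained the optimal constants for the distribution of capacity among subsystems, and the extreme values of the two-qubit residual capacity at fixed concurrence. The latter show that the monotonic relation between residual capacity and entanglement along a pure trajectory does not extend to mixed states.

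Several questions remain. For a fixed interaction outside the regime (\ref{weak}), the bound $R\ge\Phi_{\omega_-}(\E)$ holds but need not be attained. We have not determined the extreme residual capacities in higher dimensions. We have also not treated quantum state texture, whose relation to capacity in Ref.~\cite{whz} involves only the reduced battery state.

\appendix
\section{Proof of Theorem \ref{t:kappa}}
Label the eigenvectors of $H_i$ by $x_i=1,\dots,d_i$, in order of increasing energy $\epsilon_{i,x_i}$. Put $\bar x_i=d_i+1-x_i$, $\bar x=(\bar x_1,\dots,\bar x_n)$ and $M=\prod_id_i$. Local unitaries applied to $\rho$ change neither side of (\ref{kappa}). We may therefore assume that each $\rho_i$ is diagonal with nondecreasing populations.

Let $p(x)=\langle x|\rho|x\rangle$ and $f(x)=\langle x|H|x\rangle$. Then
\[
\C(\rho_i;H_i)=\sum_xp(x)(\epsilon_{i,x_i}-\epsilon_{i,\bar x_i}).
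\]
By Eq.~(\ref{split}), $\epsilon_{i,l}$ equals $(d_i/M)\sum_{y:\,y_i=l}f(y)$ up to a constant independent of $l$. Thus
\begin{equation}
\sum_i\C(\rho_i;H_i)=\sum_{x,y}p(x)K(x,y)f(y),\qquad
K(x,y)=\frac1M\sum_id_i(\delta_{y_i,x_i}-\delta_{y_i,\bar x_i}).
\end{equation}
The matrix $K$ is symmetric, and $K(\bar x,y)=K(x,\bar y)=-K(x,y)$. Moreover,
\[
\sum_y|K(x,y)|=\mathbb{E}\Big|\sum_{i:\,x_i\ne\bar x_i}d_i\xi_i\Big|\le2\kappa
\]
by Jensen's inequality, since the omitted terms are independent of the others and have mean zero. So the matrix with entries $|K(x,y)|/2\kappa$ is doubly substochastic.

Group the labels with $x\neq\bar x$ into pairs $\{x,\bar x\}$. Order and orient these pairs in two ways, as $(x^j,\bar x^j)$ and as $(y^j,\bar y^j)$, so that
\[
\alpha_j=p(x^j)-p(\bar x^j),\qquad\beta_j=f(y^j)-f(\bar y^j)
\]
are nonnegative and nonincreasing in $j$. On nonnegative vectors, the bilinear form of a doubly substochastic matrix is at most the inner product of their decreasing rearrangements \cite{moa}. Each $\alpha_j$ occurs twice among the numbers $|p(x)-p(\bar x)|$, and likewise each $\beta_j$ among the $|f(y)-f(\bar y)|$. Therefore
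\begin{equation}
\sum_i\C(\rho_i;H_i)=\frac14\sum_{x,y}[p(x)-p(\bar x)]K(x,y)[f(y)-f(\bar y)]\le\kappa\sum_j\alpha_j\beta_j .
\end{equation}

Let $\pi$ be the permutation $x^j\mapsto y^j$, $\bar x^j\mapsto\bar y^j$, fixing the label with $x=\bar x$ if there is one. Then
\[
\sum_j\alpha_j\beta_j=\sum_xp(x)\big[f(\pi x)-f(\overline{\pi x})\big]\le\C(\mathrm{diag}\,p;\mathrm{diag}\,f)\le\C(\rho;H).
\]
The first inequality uses two permutation matrices in Eq.~(\ref{cap}), and the second is monotonicity under dephasing. This proves (\ref{kappa}).

For sharpness, put $\xi_i(y)=\delta_{y_i,d_i}-\delta_{y_i,1}$ with $y$ uniformly distributed. Let $H$ be diagonal with entries $f(y)=\mathrm{sgn}\sum_id_i\xi_i(y)$, and let $\rho$ be a pure product state. Then $\C(\rho;H)=2$. The capacity $\C(\rho_i;H_i)$ is the spectral width of $H_i$, so it is at least $\langle d_i|H_i|d_i\rangle-\langle1|H_i|1\rangle=d_i\mathbb{E}[\xi_if]$. These lower bounds sum to $\mathbb{E}|\sum_id_i\xi_i|=2\kappa$. \qed

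\section{Proof of Theorem \ref{t:res}}
We first need two estimates. The first is the bound $\E^2\le\Tr\rho\tilde\rho$ of Ref.~\cite{ckw}, written in our variables.

\begin{lemma}\label{l:rank}
Let a two-qubit state have eigenvalues $\frac{1+r}2,\frac{1-r}2,0,0$ with $r\ge0$, and Bloch lengths $a,b$. Then
\begin{equation}\label{two}
2\E^2\le1+r^2-a^2-b^2,\qquad 4\E^2\le(1+r)^2-(a-b)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\ket{\tilde v}=\sigma_y\otimes\sigma_y\ket{v^*}$ denote the spin flip, and let $\tilde\rho$ be the flipped state. By Ref.~\cite{woot}, $\rho=\proj{v_1}+\proj{v_2}$ with $\langle v_i|\tilde v_j\rangle=s_i\delta_{ij}$, $s_1\ge s_2\ge0$ and $\E=s_1-s_2$. The Pauli expansion gives
\[
\rho-\tilde\rho=\rho_b\otimes I+I\otimes\rho_c-I\otimes I .
\]
Hence $\E^2\le s_1^2+s_2^2=\Tr\rho\tilde\rho=(1+r^2-a^2-b^2)/2$.

The same identity shows that $\rho-\tilde\rho$ has eigenvalues $(\pm a\pm b)/2$. The second largest is $|a-b|/2$. On the other hand,
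\[
\rho-\tilde\rho\le\big(\proj{v_1}-\proj{\tilde v_1}\big)+\proj{v_2}.
\]
The last term has rank at most one. By Weyl's inequality, $|a-b|/2$ is at most the top eigenvalue of the bracket, which is $(\langle v_1|v_1\rangle^2-s_1^2)^{1/2}$. Finally, $\proj{v_1}\le\rho$ gives $\langle v_1|v_1\rangle\le(1+r)/2$, and $s_1\ge\E$.
\end{proof}

The functions $h$ and $1-\sqrt{1-q^2}$ are convex and nonnegative, and they vanish at the origin. It follows that
\begin{equation}\label{star}
\Phi_\Omega(\theta q)\le\theta\,\Phi_\Omega(q)\qquad(0\le\theta\le1).
\end{equation}
In particular, $\Phi_\Omega$ is nondecreasing and $\Phi_\Omega(0)=0$.

\emph{Step 1: reduction to rank two.} Write $\rho=\theta\rho'+\sigma$ in the eigenbasis of $\rho$. Here $\sigma$ has eigenvalues $(\lambda_3,\lambda_3,\lambda_3,\lambda_4)$, $\theta=\lambda_1+\lambda_2-2\lambda_3\in[0,1]$, and $\rho'$ is a state supported on the first two eigenvectors.

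We have $\sigma=\lambda_3I-(\lambda_3-\lambda_4)\proj\phi$ for a unit vector $\phi$. The partial transpose of $\proj\phi$ has operator norm at most one. So $\sigma$ has a positive partial transpose and is separable \cite{hhh}. By convexity, $\E(\rho)\le\theta\E(\rho')$.

The spectral part of Eq.~(\ref{RO}) is additive on this decomposition, and the Bloch lengths are subadditive. The contribution of $\sigma$ is nonnegative, because $R_\Omega\ge R_{\omega_-}\ge0$. Hence $R_\Omega(\rho)\ge\theta R_\Omega(\rho')$. By (\ref{star}), it suffices to prove the lower bound for states of rank at most two.

\emph{Step 2: change of variables.} For such a state put
\[
u=1-a,\qquad t=\frac{1+a-b-r}2,\qquad x=\frac{1-a-b+r}2 .
\]
The state has a three-qubit purification with Bloch lengths $a,b,r$. The polygon inequalities \cite{hss} state that the smaller eigenvalue of each marginal is at most the sum of the smaller eigenvalues of the other two. They read $t\ge0$ and $0\le x\le u$.

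Substitution in (\ref{RO}) and (\ref{two}) gives
\begin{align}
R_\Omega&=L(t,x):=(\Omega+\omega_-)u+(\Omega-\omega_-)t+(2\omega_+-\Omega-\omega_-)x,\\
\E^2&\le Q(t,x):=ut+x(2-u-2t),\\
\E^2&\le(1-t)(1-u+x).\label{second}
\end{align}
If $t>1-u$, then (\ref{second}) yields $\E^2\le u(1-u+x)=Q(1-u,x)$. In that case we replace $t$ by $1-u$, which does not increase $L$. So there is always a point of the rectangle $[0,1-u]\times[0,u]$ with $L\le R_\Omega$ and $Q\ge\E^2$.

\emph{Step 3: moving to the boundary.} Keep $u$ fixed and move this point along the nonzero direction
\[
(\Delta t,\Delta x)=(2\omega_+-\Omega-\omega_-,\ \omega_--\Omega).
\]
Then $L$ is constant. The function $Q$ is convex along this line, since its quadratic coefficient is $-2\Delta t\Delta x\ge0$. Thus some boundary point of the rectangle also has $L\le R_\Omega$ and $Q\ge\E^2$. There are two cases.
\begin{enumerate}
\item If $t=0$ or $x=u$, then $Q\le x(2-x)$ and $L\ge2\omega_+x$. Hence $R_\Omega\ge2\omega_+(1-\sqrt{1-\E^2})$.
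\item If $x=0$ or $t=1-u$, put $z=t+x\in[0,1]$. Then $Q=uz$ and $(u+z-1)_+=x$, so $L=h(u,z)$. Hence $R_\Omega\ge\Phi_\Omega(\sqrt{uz})\ge\Phi_\Omega(\E)$.
\end{enumerate}
This proves the lower bound.

\emph{Step 4: attainment.} Pure states have $a=b=\sqrt{1-\E^2}$ and give the first entry of $\Phi_\Omega$. The state (\ref{uz}) has $a=1-u$, $b=1-z$ and $\E=\sqrt{uz}$. Its two largest eigenvalues are $(u+z)/2$ and $1-(u+z)/2$, in some order. Therefore $R_\Omega(\rho_{u,z})=h(u,z)$, which gives the second entry.

\emph{Step 5: the upper bound.} For any two-qubit state,
\[
\rho_b\otimes I-\rho=\sigma_y^c\,\rho^{T_c}\sigma_y^c\ge-\tfrac12\N\,I\otimes I .
\]
Also $\N\le\E$, because $\N$ is convex and agrees with $\E$ on pure two-qubit states. It follows that $2\lambda_1\le1+a+\E$, and so
\[
R_\Omega\le2\omega_+\lambda_1+2\Omega(1-\lambda_1)-2\omega_ba
\le\omega_++\Omega+(\omega_+-\Omega)\E-(\Omega+\omega_-)a .
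\]
Dropping the last term gives the upper bound in (\ref{res}). It is attained by a mixture of two Bell states with weights $(1\pm\E)/2$. \qed

\end{document}
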